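\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\xcal}{\mathcal X}
\newcommand{\hcal}{\mathcal H}
\newcommand{\ical}{\mathcal I}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bergman embeddings of normal crossing degenerations]{A short proof of the convergence of Bergman embeddings along normal crossing degenerations of K\"ahler-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Sun determined the limit of the Bergman embeddings of negatively curved K\"ahler-Einstein manifolds that degenerate to a simple normal crossing variety. We give a short proof of his theorem. One integral estimate shows that an explicit basis of sections is almost orthonormal, and one holomorphic map, independent of the fiber, produces all the bubbles. We also obtain the exact order of the maximum and of the minimum of the Bergman kernel.
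\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{Sun3}. The origins of the problem are explained in \cite{Sun1,Sun2}.

If $D$ is a simple normal crossing divisor in a projective manifold $X$ and $K_X+[D]$ is ample, then $X\setminus D$ has a unique complete K\"ahler-Einstein metric with Einstein constant $-1$, called the Cheng-Yau metric \cite{Kob,TY}. These metrics arise as limits of compact ones in the following situation.

Let $\pi:\xcal\to B$ be a proper holomorphic map from a complex manifold of dimension $n+1$ onto a disk. Suppose that $X_t=\pi^{-1}(t)$ is smooth for $t\ne0$, that $X_0=\sum_{i=0}^mX_{0,i}$ is a reduced simple normal crossing divisor, and that $L=K_\xcal$ is ample on $X_0$. We shrink $B$ freely, so $L$ is ample on every fiber. For $t\neq0$ let $\omega_t$ be the K\"ahler form on $X_t$ with $\mathrm{Ric}(\omega_t)=-\omega_t$. Let $\omega_0$ be the Cheng-Yau metric on the regular part $X_0'$ of $X_0$.

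\begin{theorem}[\cite{LL}, \cite{Ruan}]\label{thm-ruan}
As $t\to0$, the metrics $\omega_t$ converge to $\omega_0$ on compact subsets of $X_0'$, when nearby fibers are identified by a smooth local trivialization of $\pi$.
\end{theorem}

The case without triple intersections is due to Tian \cite{Tian}. For the formulation above, see Theorem 4.1 and the closing remark of \cite{Ruan}, or the introduction of \cite{Zhang}. We use only the uniform convergence of the volume forms on compact subsets.

Division by $dt$ identifies $L$ with the canonical bundle of $X_t$, and of $X_0'$. The volume form $\omega_t^n$ thus gives a Hermitian metric $h_t$ on $kL$ there. For $t\ne0$, the Bergman space $\hcal_{t,k}$ is $H^0(X_t,kL)$ with the inner product
\[
\langle s,s'\rangle_t=\int_{X_t}(s,s')_{h_t}\,\omega_t^n .
\]
Its dimension is denoted by $N_k$. In the same way, the square integrable holomorphic sections of $kL$ on $X_{0,i}\cap X_0'$ form a Hilbert space $\hcal_{0,i,k}$. We put $\hcal_{0,k}=\bigoplus_i\hcal_{0,i,k}$.

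For nonempty $I\subset\{0,\dots,m\}$ set
\[
X_{0,I}=\bigcap_{i\in I}X_{0,i},\qquad D_I=X_{0,I}\cap\bigcup_{j\notin I}X_{0,j},\qquad X_{0,I}^o=X_{0,I}\setminus D_I .
\]
Let $\ical$ be the collection of nonempty $I$ with $X_{0,I}\ne\emptyset$, and let $\kappa=\max_{I\in\ical}|I|$. Write $H^0_0(X_{0,I},kL)$ for the space of sections that vanish on $D_I$, and $n_{I,k}$ for its dimension. We will see that, for large $k$,
\[
\hcal_{0,i,k}=H^0_0(X_{0,i},kL),\qquad N_k=\sum_{I\in\ical}n_{I,k}.
\]
So $\C^{N_k}$ is a sum of \emph{blocks} $\C^{n_{I,k}}$. Let $I_0$ be the inclusion in $\CP^{N_k-1}$ of the projective subspace spanned by the blocks with $|I|=1$. Orthonormal bases of the spaces $\hcal_{0,i,k}$ define the Bergman embedding $\Phi_{0,k}$ of $\tilde X_0=\bigsqcup_iX_{0,i}$ into this subspace. It extends across each $D_{\{i\}}$ by cancelling the common zero of the sections.

\begin{theorem}[{\cite[Theorem 1.2]{Sun3}}]\label{thm-main}
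Let $k$ be sufficiently large, and fix any orthonormal basis of each $\hcal_{0,i,k}$. Every sequence in $B\setminus\{0\}$ tending to $0$ has a subsequence $\{t_\nu\}$ for which there are orthonormal bases of $\hcal_{t_\nu,k}$ whose Bergman embeddings
\[
\Phi_{t_\nu,k}:X_{t_\nu}\to\CP^{N_k-1}
\]
have images converging to a subvariety $Y$ of the following form.
\begin{itemize}
\item[(a)] The irreducible components of $Y$ are smooth and fall into $\kappa$ groups, $Y=Y_1\cup\dots\cup Y_\kappa$. The first group $Y_1$ is the image of $I_0\circ\Phi_{0,k}$, where $\Phi_{0,k}$ is defined by the fixed bases.
\item[(b)] For $i\ge2$, the group $Y_i$ is the union of subvarieties $Y_{I,j}$, where $I\in\ical$, $|I|=i$ and $j\in I$. Each $Y_{I,j}$ is a $(\CP^1)^{i-1}$-bundle over $X_{0,I}$. For distinct $j_1,j_2\in I$, the intersection $Y_{I,j_1}\cap Y_{I,j_2}$ is a $(\CP^1)^{i-2}$-bundle over $X_{0,I}$.
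\end{itemize}
\end{theorem}

\begin{remark}
The convergence holds in the Hausdorff distance, and also for cycles, with multiplicity one on each component (Remark~\ref{rem-cycle}). The bundle $Y_{I,j}$ is the fiber product of the projective completions of the normal bundles of $X_{0,I}$ in $X_{0,I\setminus\{i\}}$, for $i\in I\setminus\{j\}$.
\end{remark}

Sun treated curves in \cite{Sun1}, the case $\kappa=2$ in \cite{Sun2}, and the general case in \cite{Sun3}. He also estimated the Bergman kernel $\rho_{t,k}$, the sum of the pointwise squared norms of an orthonormal basis of $\hcal_{t,k}$. Our argument gives the following two-sided form of his estimate. Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $t$.

\begin{theorem}\label{thm-kernel}
Fix a sufficiently large $k$, and put $a_t=\log|\log|t||$. As $t\to0$,
\[
\max_{X_t}\rho_{t,k}\asymp|\log|t||^{\kappa-1},\qquad
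\min_{X_t}\rho_{t,k}\asymp\bigl(|\log|t||^{1-2k}a_t^{2k}\bigr)^{\kappa-1}.
\]
\end{theorem}

The estimate of the maximum and the upper bound for the minimum are \cite[Theorem 1.4]{Sun3}. The lower bound for the minimum is not contained there.

Let us compare the two proofs of Theorem~\ref{thm-main}. In \cite{Sun3}, sections on the strata are extended by a quantitative extension theorem of Finski, cut off, and corrected by H\"ormander's estimate. Their norms are computed from Laurent expansions and from Zhang's collapsed limits \cite{Zhang}. The limit of the image is then assembled region by region, by induction over the strata. We keep Sun's plan of building an almost orthonormal basis indexed by the strata, his normalizing powers of $|\log|t||$, and his model bundles with their Segre embeddings. Three observations replace the rest.
\begin{itemize}
\item Any extension with the correct vanishing will do, and it needs no correction. The single estimate \eqref{e-upper} bounds the norms, makes different blocks almost orthogonal, and prevents loss of mass on the components of $X_0$.
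\item The limiting inner products on the deeper strata need not be computed. It is enough that they are positive definite, and this requires only a two-sided bound for the volume form.
\item The embeddings of all the fibers factor through one map, defined on a $(\CP^1)^{m+1}$-bundle over $\xcal$. The limit can be taken in that bundle, for all strata at once.
\end{itemize}
The volume bound is known \cite{Ruan,Zhang}, and we include its short proof. Estimating the Gram matrix of a holomorphic frame adapted to the singular fiber goes back, for curves, to Masur \cite{Masur}; see also \cite[\S5.2]{Freixas}. The third observation is a version, for several divisors, of MacPherson's graph construction of the deformation to the normal cone \cite[Remark 5.1.1]{Fulton}. Besides Theorem~\ref{thm-ruan}, we use only standard facts, namely Serre's theorems for projective morphisms and the semicontinuity of $h^0$ \cite[Chapters III and IV]{BS}. No result of \cite{Sun1,Sun2,Sun3} is used.

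Section~\ref{sec-setup} contains the volume estimates. In Section~\ref{sec-outline} we define the basis and deduce Theorem~\ref{thm-main} from two statements about it. These are proved in Sections~\ref{sec-gram} and~\ref{sec-embed}, and the last section ends with the proof of Theorem~\ref{thm-kernel}.

\section{Setting-up}\label{sec-setup}

Throughout, $k\ge2$ and $|t|$ is small. Constants may depend on $k$ and on the choices we fix, but not on $t$. For $t\neq0$ put
\[
y=-\log|t|^2,\qquad \epsilon=y^{-(2k-1)/2}.
\]
Thus $\epsilon\to0$, while $|t|^c$ tends to zero faster than every power of $\epsilon$, for any $c>0$.

Since $L$ is relatively ample, there is a smooth volume form $V$ on $\xcal$ such that $\omega=\ddbar\log V$ is K\"ahler. It defines a smooth Hermitian metric on $kL$, written $(\cdot,\cdot)$ and $|\cdot|$. It also defines the volume forms $V_t=V/(\sqrt{-1}\,dt\wedge d\bar t)$ on $X_t$ and on $X_0'$. Write $\omega_t^n=e^{f_t}V_t$. The Einstein equation says that $\omega_t=\omega|_{X_t}+\ddbar f_t$, and
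\[
\langle s,s'\rangle_t=\int(s,s')\,d\mu_t,\qquad d\mu_t=e^{(1-k)f_t}V_t .
\]
By Theorem~\ref{thm-ruan}, $f_t\to f_0$ uniformly near compact subsets of $X_0'$.

Let $S_i$ be a defining section of $[X_{0,i}]$. Choose smooth Hermitian metrics on these bundles, and set
\[
\tau_i=-\log\|S_i\|^2,\qquad S_{\hat I}=\prod_{j\notin I}S_j .
\]
The forms $\ddbar\tau_i$ are bounded, and do not change when the metrics are multiplied by constants. We can therefore arrange that, on $\xcal\setminus X_0$,
\begin{equation}\label{e-scale}
\tau_i\ge1,\qquad \tfrac12\omega\le\omega-2\sum_i\tau_i^{-1}\ddbar\tau_i\le2\omega .
\end{equation}

\subsection{Coordinate patches}
Each $p\in X_{0,J}^o$ is the center of arbitrarily small polydiscs $U$, with coordinates $(z_j)_{j\in J}$ and $z'\in\C^{n+1-|J|}$, such that
\[
t=\prod_{j\in J}z_j,\qquad X_{0,j}\cap U=\{z_j=0\},\qquad |z_j|<\tfrac12 .
\]
We require that the coordinates extend past $\overline U$, and that $\overline U$ miss $X_{0,j}$ for $j\notin J$. We call $U$ a \emph{patch of type $J$}. Finitely many patches cover all fibers near $X_0$.

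Put $\sigma_j=-\log|z_j|^2>1$ and $\theta_j=\arg z_j$. On $U$, the functions $\tau_j-\sigma_j$ for $j\in J$, and $\tau_j$ for $j\notin J$, are smooth with bounded derivatives. On $U\cap X_t$ we have $\sum_{j\in J}\sigma_j=y$. For $a\in J$, let $U^a(t)$ be the part of $U\cap X_t$ where $\sigma_a$ is the largest of the $\sigma_j$. These sets cover $U\cap X_t$. On $U^a(t)$ we use $z'$ and the $z_j$ with $j\ne a$ as coordinates. With $d\ell$ denoting Lebesgue measure, we have there
\begin{equation}\label{e-sector}
\frac y{|J|}\le\sigma_a\le y,\qquad V_t\asymp d\ell(z')\prod_{j\in J\setminus\{a\}}d\sigma_j\,d\theta_j .
\end{equation}

\subsection{Bounds on volume forms}
The next lemma is contained in \cite[Theorem 4.2]{Ruan} and \cite[Proposition 3.1]{Zhang}. The comparison metric in the proof is Ruan's.

\begin{lemma}\label{lem-volume}
On $X_t$ we have $e^{f_t}\asymp y^2\prod_{i=0}^m\tau_i^{-2}$.
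\end{lemma}

\begin{proof}
Let $\psi=2\log y-2\sum_i\log\tau_i$ and $\tilde\omega_t=\omega|_{X_t}+\ddbar\psi$. By \eqref{e-scale}, $\tilde\omega_t$ is positive and uniformly equivalent to $\omega+\sum_i\tau_i^{-2}\sqrt{-1}\,\partial\tau_i\wedge\bar\partial\tau_i$. On a patch of type $J$ it is therefore uniformly equivalent to the restriction to $X_t$ of
\[
|dz'|^2+\sum_{j\in J}\sigma_j^{-2}\,|dz_j/z_j|^2 .
\]
On $U^a(t)$ we have $dz_a/z_a=-\sum_{j\ne a}dz_j/z_j$ and $\sigma_a\ge\sigma_j$. So the term $j=a$ is bounded by a constant times the sum of the others, and may be dropped. By \eqref{e-sector},
\[
\tilde\omega_t^n\asymp\prod_{j\in J\setminus\{a\}}\sigma_j^{-2}\;V_t\asymp e^\psi V_t .
\]
At a maximum of $f_t-\psi$ on $X_t$ we have $\omega_t\le\tilde\omega_t$, so $e^{f_t}V_t\le\tilde\omega_t^n\le Ce^\psi V_t$ at that point. At a minimum, in the same way, $e^{f_t}V_t\ge C^{-1}e^\psi V_t$. Hence $f_t-\psi$ is uniformly bounded.
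\end{proof}

It follows that, on $U^a(t)$,
\begin{equation}\label{e-mu}
d\mu_t\asymp d\ell(z')\prod_{j\in J\setminus\{a\}}\sigma_j^{2k-2}\,d\sigma_j\,d\theta_j .
\end{equation}
Letting $t\to0$, we see that \eqref{e-mu} also holds for $\mu_0$ on $U\cap X_{0,a}^o$.

\begin{lemma}\label{lem-integral}
For every subset $I\subset\{0,\dots,m\}$, including the empty one,
\begin{equation}\label{e-upper}
\int_{X_t}\|S_{\hat I}\|\,d\mu_t\le C\epsilon^{2-2|I|}.
\end{equation}
For every patch $U$ of type $J$ there is $c>0$ such that, for small $t$,
\begin{equation}\label{e-lower}
\mu_t(U\cap X_t)\ge c\,\epsilon^{2-2|J|}.
\end{equation}
\end{lemma}

\begin{proof}
On $U^a(t)$ we have $\|S_{\hat I}\|\asymp\prod_{j\in J\setminus I}e^{-\sigma_j/2}$. If $a\notin I$, this is $O(|t|^{1/|J|})$, while $\mu_t(U^a(t))$ is bounded by a power of $y$. The contribution of $U^a(t)$ is then smaller than every power of $\epsilon$. If $a\in I$, then by \eqref{e-mu} the contribution is at most
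\[
C\Bigl(\int_1^y\sigma^{2k-2}d\sigma\Bigr)^{|I\cap J|-1}
\Bigl(\int_1^\infty e^{-\sigma/2}\sigma^{2k-2}d\sigma\Bigr)^{|J\setminus I|}
\le C'\epsilon^{2-2|I|},
\]
because $y^{2k-1}=\epsilon^{-2}$. This proves \eqref{e-upper}. For \eqref{e-lower}, integrate \eqref{e-mu} over the set where $y/(2|J|)\le\sigma_j\le y/|J|$ for all $j\ne a$. This set lies in $U^a(t)$ when $t$ is small.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm-main}}\label{sec-outline}

For $I\in\ical$ let $E_I=kL-\sum_{j\notin I}[X_{0,j}]$. Multiplication by $S_{\hat I}$ identifies $H^0(X_{0,I},E_I)$ with $H^0_0(X_{0,I},kL)$. By Serre's theorems, we can take $k$ so large that $kL$ is very ample on the fibers and, for every $I\in\ical$,
\begin{itemize}
\item $E_I$ is very ample on $X_{0,I}$;
\item $R^1\pi_*$ of the sheaf of sections of $E_I$ vanishing on $X_{0,I}$ is zero near $0$.
\end{itemize}
By the second condition, every section of $E_I$ on $X_{0,I}$ extends to a neighborhood of $X_0$.

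We first check that $\hcal_{0,i,k}=H_0^0(X_{0,i},kL)$. On a patch, a holomorphic section over $X_{0,i}^o$ is a Laurent series in the $z_j$ with $j\in J\setminus\{i\}$. Its terms are orthogonal for the measure on the right of \eqref{e-mu}, with $a=i$. A monomial $\prod z_j^{\beta_j}$ is square integrable for that measure exactly when all $\beta_j\ge1$. So the square integrable sections are those that extend holomorphically and vanish on $D_{\{i\}}$.

Now choose a basis of each $H^0(X_{0,I},E_I)$. For $I=\{i\}$, take the one that corresponds to the fixed orthonormal basis of $\hcal_{0,i,k}$. Extend these sections in any way, and shrink $B$ so that the extensions are defined and bounded on $\xcal$. Let $\xi_I$ be the column vector of the $n_{I,k}$ extended sections, and define
\begin{equation}\label{e-basis}
e_I=\epsilon^{|I|-1}S_{\hat I}\,\xi_I\big|_{X_t},\qquad e=(e_I)_{I\in\ical}.
\end{equation}
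The entries of $e$ belong to $\hcal_{t,k}$. Let $Q(t)$ be their Gram matrix, with blocks $Q_{II'}(t)$.

\begin{theorem}\label{thm-gram}
As $t\to0$, the following hold.
\begin{itemize}
\item[(1)] The blocks $Q_{II}(t)$ are bounded, and $Q_{II'}(t)\to0$ for $I\ne I'$.
\item[(2)] Every limit point of $Q_{II}(t)$ is positive definite.
\item[(3)] If $|I|=1$, then $Q_{II}(t)\to\Id$.
\end{itemize}
\end{theorem}

By (1), (2) and compactness, $C^{-1}\Id\le Q(t)\le C\,\Id$ for small $t$. In particular, the entries of $e$ are linearly independent. To see that they form a basis, order $\ical$ by decreasing cardinality. If a section of $kL$ on $X_0$ vanishes on all strata preceding $X_{0,I}$, its restriction to $X_{0,I}$ lies in $H^0_0(X_{0,I},kL)$. If it vanishes on all strata, it is zero. This filtration and semicontinuity give
\[
N_k\le h^0(X_0,kL)\le\sum_{I\in\ical}n_{I,k}.
\]
So $e$ is a basis of $\hcal_{t,k}$, and it defines an embedding $\Phi'_t:X_t\to\CP^{N_k-1}$.

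\begin{theorem}\label{thm-limit}
For any choice of the $\xi_I$ as above, $\Phi'_t(X_t)$ converges as $t\to0$ to a subvariety $Y$ with the properties {\rm(a)} and {\rm(b)} of Theorem~\ref{thm-main}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-gram}, we can pass to a subsequence $\{t_\nu\}$ along which each $Q_{II}$ converges to a positive definite matrix $Q_I$. Replace $\xi_I$ by $Q_I^{-1/2}\xi_I$. This changes nothing when $|I|=1$, and for the new choice $Q(t_\nu)\to\Id$. The entries of $Q(t_\nu)^{-1/2}e$ form an orthonormal basis of $\hcal_{t_\nu,k}$, whose Bergman embedding is $Q(t_\nu)^{-1/2}\circ\Phi'_{t_\nu}$. Since $Q(t_\nu)^{-1/2}\to\Id$, its image converges to the variety $Y$ of Theorem~\ref{thm-limit}.
\end{proof}

\section{Proof of Theorem~\ref{thm-gram}}\label{sec-gram}

(1) Since $\|S_j\|\le1$ for all $j$, we have $\|S_{\hat I}\|\,\|S_{\widehat{I'}}\|\le\|S_{\widehat{I\cap I'}}\|$. By \eqref{e-upper}, every entry of $Q_{II'}(t)$ has absolute value at most
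\[
C\epsilon^{|I|+|I'|-2}\int_{X_t}\|S_{\widehat{I\cap I'}}\|\,d\mu_t\le C'\epsilon^{|I|+|I'|-2|I\cap I'|}.
\]
The exponent is zero if $I=I'$, and positive otherwise.

\smallskip
(2) Let $\xi$ be a fixed nontrivial linear combination of the entries of $\xi_I$. It is nonzero at some $p\in X_{0,I}^o$, because $X_{0,I}^o$ is dense in $X_{0,I}$. On a small patch $U$ centered at $p$, which has type $I$, we have $|S_{\hat I}\xi|\ge c>0$. By \eqref{e-lower},
\[
\epsilon^{2|I|-2}\int_{X_t}|S_{\hat I}\xi|^2\,d\mu_t\ge c^2\epsilon^{2|I|-2}\mu_t(U\cap X_t)\ge c'>0
\]
for all small $t$. So every limit of the Hermitian forms $Q_{II}(t)$ is positive on $\xi$.

\smallskip
(3) Let $I=\{i\}$, and let $s,s'$ be entries of $S_{\hat I}\xi_I$. Given $\delta>0$, take a continuous function $\chi:\xcal\to[0,1]$ that equals $1$ where $\|S_{\hat I}\|\ge\delta$ and $0$ where $\|S_{\hat I}\|\le\delta/2$. Its support meets $X_0$ in a compact subset of $X_{0,i}^o$. Near that subset $\pi$ is a submersion and $f_t\to f_0$ uniformly, so
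\[
\int_{X_t}\chi\,(s,s')\,d\mu_t\longrightarrow\int_{X_{0,i}^o}\chi\,(s,s')\,d\mu_0 .
\]
On the other hand, $|(s,s')|\le C\|S_{\hat I}\|^2$, and \eqref{e-upper} gives
\[
\int_{X_t}(1-\chi)\,|(s,s')|\,d\mu_t\le C\delta\int_{X_t}\|S_{\hat I}\|\,d\mu_t\le C'\delta .
\]
Letting $\delta\to0$, we find that $\langle s,s'\rangle_t$ converges to the inner product of $s$ and $s'$ in $\hcal_{0,i,k}$. The chosen basis of that space is orthonormal, so $Q_{II}(t)\to\Id$.\qed

\section{Almost Bergman embeddings}\label{sec-embed}

\subsection{One map for all the projective bundles}
Let $P\to\xcal$ be the fiber product of the projective completions of the line bundles $[X_{0,0}],\dots,[X_{0,m}]$. A point of $P$ is a pair $(p,w)$, where $p\in\xcal$ and $w_i\in[X_{0,i}]_p\cup\{\infty\}$ for each $i$. We write $w_i=v_i/u_i$, with $u_i\in\C$ and $v_i\in[X_{0,i}]_p$ not both zero. For $J\in\ical$ put
\[
F_J=\Bigl(\prod_{i\in J}u_i\prod_{i\notin J}v_i\Bigr)\,\xi_J(p).
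\]
The entries of $F_J$ lie in the line $(kL)_p$, and they are linear in each pair $(u_i,v_i)$. So
\[
F(p,w)=[F_J]_{J\in\ical}\in\CP^{N_k-1}
\]
is a well-defined holomorphic map wherever some $F_J$ is nonzero. It does not depend on $t$. Consider the graph
\[
\Gamma_t=\bigl\{\bigl(p,\,S_0(p)/\epsilon,\dots,S_m(p)/\epsilon\bigr): p\in X_t\bigr\}\subset P .
\]
Taking $(u_i,v_i)=(\epsilon,S_i(p))$ gives $F_J=\epsilon\,e_J(p)$. Hence
\begin{equation}\label{e-factor}
\Phi'_t(X_t)=F(\Gamma_t).
\end{equation}

For $j\in I\in\ical$ define
\[
Z_{I,j}=\{(p,w): p\in X_{0,I},\ w_j=0,\ w_i=\infty\text{ for all }i\notin I\},
\]
and let $Z$ be the union of these sets. The $w_i$ with $i\in I\setminus\{j\}$ are unconstrained, so $Z_{I,j}$ is a $(\CP^1)^{|I|-1}$-bundle over $X_{0,I}$. It is a compact manifold of dimension $n$. Call a point of $Z_{I,j}$ \emph{general} if $p\in X_{0,I}^o$ and $w_i\ne0,\infty$ for $i\in I\setminus\{j\}$. General points are dense in $Z_{I,j}$ and lie on no other $Z_{I',j'}$.

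\begin{lemma}\label{lem-embed}
The map $F$ is holomorphic near $Z$, injective on $Z$, and an embedding on each $Z_{I,j}$.
\end{lemma}

\begin{proof}
For $(p,w)\in Z$ put $J_0=\{i:w_i=0\}$ and $J_1=\{i:w_i\ne\infty\}$. Then $\emptyset\ne J_0\subset J_1$ and $p\in X_{0,J_1}$. The monomial in $F_J$ is nonzero exactly when $J_0\subset J\subset J_1$. For such $J$ we have $p\in X_{0,J}$, and $\xi_J$ embeds $X_{0,J}$ in projective space, so $\xi_J(p)\ne0$. Therefore
\[
F_J\ne0\iff J_0\subset J\subset J_1 .
\]
In particular $F$ is holomorphic near $Z$. Moreover, the point $F(p,w)$ determines $J_0$ and $J_1$, and its block $[F_{J_1}]=[\xi_{J_1}(p)]$ determines $p$.

On the fiber of $Z_{I,j}$ over $p$, only the blocks with $j\in J\subset I$ survive. Their coefficients are the $2^{|I|-1}$ monomials that contain one of $u_i,v_i$ for each $i\in I\setminus\{j\}$. The vectors $\xi_J(p)$ are nonzero and lie in different blocks. So $F$ restricts to a Segre embedding of this fiber.

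Two points of $Z$ with the same image have the same $J_0$, $J_1$ and $p$. They lie in one fiber of $Z_{J_1,j}$, for any $j\in J_0$, and so they coincide. Finally, suppose that $dF$ kills a tangent vector of $Z_{I,j}$. Projection to a nonzero block turns $F$ into $(p,w)\mapsto[\xi_J(p)]$, which shows that the vector is tangent to the fiber. It is therefore zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-limit}}

\begin{lemma}\label{lem-graph}
As $t\to0$, the graphs $\Gamma_t$ converge to $Z$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
The graphs stay in a compact subset of $P$. So it suffices to show that all their limit points lie in $Z$, and that every general point is a limit.

Let $(p,w)$ be a limit of points of $\Gamma_t$ along a sequence $t\to0$, and put $I=\{i:w_i\ne\infty\}$. For $i\in I$ the quotient $S_i/\epsilon$ stays bounded along the sequence, so $S_i(p)=0$. Also,
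\[
\prod_{i=0}^m\|S_i/\epsilon\|\asymp|t|\,\epsilon^{-m-1}\to0,
\]
so $w_j=0$ for some $j$. Thus $j\in I\in\ical$ and $(p,w)\in Z_{I,j}$.

Conversely, let $(p,w)$ be a general point of $Z_{I,j}$. On a patch centered at $p$, trivialize $[X_{0,i}]$ so that $S_i=z_i$ for $i\in I$. Define $p_t\in X_t$ by $z'=0$ and
\begin{equation}\label{e-sheet}
z_i=\epsilon w_i\quad(i\in I\setminus\{j\}),\qquad z_j=t\prod_{i\in I\setminus\{j\}}(\epsilon w_i)^{-1}.
\end{equation}
Then $p_t\to p$, $z_j/\epsilon\to0$, and $S_i(p_t)/\epsilon\to\infty$ for $i\notin I$. So the point of $\Gamma_t$ over $p_t$ tends to $(p,w)$.
\end{proof}

By \eqref{e-factor} and the two lemmas, $\Phi'_t(X_t)$ converges to $Y=F(Z)$. Put $Y_{I,j}=F(Z_{I,j})$, and let $Y_i$ be the union of those with $|I|=i$. By Lemma~\ref{lem-embed}, $Y_{I,j}$ is a smooth subvariety isomorphic to $Z_{I,j}$, and no two of these subvarieties share a component. Since $F$ is injective on $Z$,
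\[
Y_{I,j_1}\cap Y_{I,j_2}=F(Z_{I,j_1}\cap Z_{I,j_2}).
\]
For $j_1\ne j_2$, the intersection on the right is given in $Z_{I,j_1}$ by $w_{j_2}=0$. It is a $(\CP^1)^{|I|-2}$-bundle over $X_{0,I}$, which proves (b).

If $I=\{i\}$, then $Z_{I,i}$ is a copy of $X_{0,i}$. On it the only nonzero block of $F$ is $[\xi_I]$, and $S_{\hat I}\xi_I$ restricts to the fixed orthonormal basis of $\hcal_{0,i,k}$. So $F$ agrees there with $I_0\circ\Phi_{0,k}$, which proves (a). This finishes the proof of Theorem~\ref{thm-limit}, and with it the proof of Theorem~\ref{thm-main}.\qed

\begin{remark}\label{rem-cycle}
The images have constant degree, so they subconverge as cycles, and every limit cycle has support $Y$. Letting $z'$ and the $w_i$ vary in \eqref{e-sheet} shows that, near a general point of $Z_{I,j}$, the graph $\Gamma_t$ is a single sheet converging smoothly to $Z_{I,j}$. By Lemma~\ref{lem-embed}, the same is true of the images under $F$. Hence every component of $Y$ has multiplicity one.
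\end{remark}

\subsection{Proof of Theorem~\ref{thm-kernel}}
Since $C^{-1}\Id\le Q(t)\le C\,\Id$, we have $\rho_{t,k}\asymp e^{-kf_t}\sum_I|e_I|^2$. The function
\[
\sum_{I\in\ical}|F_I|^2\Big/\prod_{i=0}^m\bigl(|u_i|^2+\|v_i\|^2\bigr)
\]
is continuous on $P$ and positive on $Z$. By Lemma~\ref{lem-graph}, it lies between positive constants on $\Gamma_t$. This means that $\epsilon^2\sum_I|e_I|^2\asymp\prod_i(\epsilon^2+e^{-\tau_i})$. With Lemma~\ref{lem-volume} we obtain, uniformly on $X_t$,
\[
\rho_{t,k}\asymp\frac1y\prod_{i=0}^mg(\tau_i),\qquad g(\sigma)=\sigma^{2k}\bigl(y^{1-2k}+e^{-\sigma}\bigr).
\]
On $U^a(t)$, in a patch of type $J$, we have $g(\tau_a)\asymp y$ and $g(\tau_j)\asymp1$ for $j\notin J$. So there
\[
\rho_{t,k}\asymp\prod_{j\in J\setminus\{a\}}g(\sigma_j),
\]
a product of at most $\kappa-1$ factors. For $1\le\sigma\le y$ and large $y$,
\[
y^{1-2k}(\log y)^{2k}\le g(\sigma)\le Cy .
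\]
The lower bound is clear for $\sigma\ge\log y$, and for $\sigma\le\log y$ it follows from $g(\sigma)\ge1/y$. This gives the upper bound for the maximum and the lower bound for the minimum. Both are attained, up to constants, in a patch with $|J|=\kappa$. For the maximum take $\sigma_j=y/\kappa$ for all $j\ne a$, and for the minimum take $\sigma_j=(2k-1)\log y$ for all $j\ne a$.\qed

\end{document}
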